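\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\hG}{\widehat\Gamma}
\newcommand{\tch}{\widetilde{\mathrm{ch}}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
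\numberwithin{equation}{section}

\title[Stokes structure of symmetric powers of curves]{Stokes structure and semiorthogonal decompositions for the symmetric power orbifolds of a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be a smooth projective curve of arbitrary genus and let $\cX=[C^n/S_n]$. Polishchuk and Van den Bergh constructed a semiorthogonal decomposition of $D^b(\cX)$ indexed by the partitions of $n$. Conjectures of Dubrovin type predict that such a decomposition is visible in the Stokes structure of the quantum connection. We prove this for the quantum connection of $\cX$ at zero Novikov parameter, deformed along the transposition sector. The eigenvalue of the Euler field attached to a partition $\lambda$ is proportional to $\sum_i(\lambda_i^3-\lambda_i)$, and the Gamma framing carries the sum of the components with a given eigenvalue onto the corresponding Stokes summand. The statement includes the odd cohomology and requires no semisimplicity. The proof solves the connection problem for the affine line at equivariant weight zero by Gaussian integrals, shows that the answer does not depend on the weight, and passes to $C$ by a cluster expansion.
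\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

\subsubsection{Stokes data and derived categories}

The quantum connection of a smooth projective variety has an irregular singularity at $z=0$. On a suitable sector of opening greater than $\pi$, its flat sections split into summands indexed by the eigenvalues of quantum multiplication by the Euler field. Dubrovin's conjecture \cite{Dub} and Gamma conjecture II \cite{GGI} assert, in the semisimple case, that these summands come from a full exceptional collection. Sanda and Shamoto \cite{SS} removed the semisimplicity assumption for Fano manifolds: the summands should come from a semiorthogonal decomposition, through the Gamma framing of \cite{Ir09}. The same relation is expected well beyond the Fano case \cite{Ir23,HL}.

\subsubsection{The problem for symmetric powers}

The orbifold $\cX=[C^n/S_n]$ of a curve $C$ is a natural test of this expectation. Its derived category has a semiorthogonal decomposition, which Polishchuk and Van den Bergh \cite{PV} obtained from the Springer correspondence. If $C$ has positive genus, then $\cX$ is not Fano and its quantum cohomology is not semisimple. We ask whether the Gromov--Witten theory of $\cX$ nevertheless recovers this decomposition.

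\subsection{The symmetric power orbifold}

Throughout, $C$ is a smooth connected complex projective curve and $n\ge2$. For a partition $\lambda$ of $n$ with $r_j$ parts equal to $j$, put
\[
 C^{(\lambda)}=\prod_j C^{r_j}/S_{r_j},\qquad
 b(\lambda)=\sum_i b_{\lambda_i},\qquad b_m=\frac{m^3-m}{12}.
\]
The decomposition of \cite{PV} consists of fully faithful functors $\cN_\lambda:D^b(C^{(\lambda)})\to D^b(\cX)$. We write $K(\,\cdot\,)$ for complexified topological $K$-theory, even and odd, and set
\[
 K_\lambda=\cN_\lambda K(C^{(\lambda)}),\qquad
 \sK_b=\bigoplus_{b(\lambda)=b}K_\lambda .
\]

\subsection{The degree-zero quantum connection}

Let $D$ be the fundamental class of the transposition sector of $\cX$. We consider the quantum product $\star_t$ at the point $tD$, with the Novikov variable set to zero. It is polynomial in $t$, so no convergence hypothesis is needed. The Gamma framing attaches to each $v\in K(\cX)$ a flat section $\fs(v)(t,z)$ of the resulting connection.

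\subsection{Statement of the main results and outline of the proof}

\subsubsection{The spectrum}

Theorem~\ref{thm:product} computes $D\star_t$. It follows that multiplication by the Euler field has eigenvalues
\[
 u_b=-\tfrac12\,b\,t^2,\qquad b\in\{b(\lambda):\lambda\vdash n\},
\]
and that for $t\ne0$ the multiplicity of $u_b$ is $\dim\sK_b$. The big quantum cohomology ring splits accordingly (Corollary~\ref{cor:spectrum}).

\subsubsection{The Stokes decomposition}

The main result is Theorem~\ref{thm:main}. For $t>0$ it states that
\[
 v\in\sK_b
 \quad\Longleftrightarrow\quad
 e^{u_b/z}\,\fs(v)(t,z)\ \text{ has moderate growth for }\ -\tfrac{3\pi}2<\arg z<\tfrac\pi2 .
\]
Moderate growth means a bound by a power of $|z|^{-1}$ as $z\to0$ in each closed subsector. Thus the Stokes decomposition is the one induced by the functors $\cN_\lambda$.

Two points delimit the statement. It concerns the Novikov parameter zero, and we make no analytic claim at other values. Also, the Euler field does not separate two partitions with the same value of $b$. The components of two such partitions are mutually orthogonal, and they occur together in one Stokes summand.

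\subsubsection{Proof strategy}

We first replace $C$ by the affine line with a scaling action of weight $s$. At $s=0$ the adjoint equation has explicit decaying solutions, given by Gaussian integrals. They identify the filtration of flat sections by growth rate.

The central step is to show that this filtration is independent of $s$. Quantum Riemann--Roch at the orbifold point gives a polynomial shift operator, so the filtration is periodic in $s$. For imaginary $s$ the equation is unitary along a suitable ray. The resulting bound leaves room for only one Fourier mode.

A cluster expansion then substitutes $c_1(T_C)$ for $s$. This bounds the flat sections of classes induced from Young subgroups, and these classes span the filtration defined by the $\cN_\lambda$.

\subsection{Relation to previous work}

Statements of this type are known for Fano complete intersections in projective space \cite{SS}, for toric birational transformations \cite{Ir20}, and for the extremal quantum cohomology of standard flips \cite{ShSh}. See \cite{HKLS} for recent progress in the semisimple case. Bertram and Thaddeus \cite{BT} studied the quantum cohomology of the variety $C^n/S_n$, and Silversmith \cite{Sil} studied the genus-zero theory of the symmetric power orbifolds of projective space. We know of no earlier comparison between the decomposition of \cite{PV} and Gromov--Witten theory.

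The closest work in method is that of Okounkov and Pandharipande \cite{OP} on the Hilbert scheme of the plane. The idea of using shift operators to make a connection problem periodic, and then determining the periodic function, is theirs. For the affine line, $D\star_t$ has the form of the quantum KdV Hamiltonian of Buryak and Rossi \cite{BR}. The integrand in Section~\ref{sec:zero} is McGuire's bound state of the attractive Bose gas \cite{McG}. Our use of universal formulas to pass from a local model to a projective variety follows the practice for Hilbert schemes \cite{EGL}.

\subsection{Overview of the paper}

Section~\ref{sec:conn} computes the quantum connection and defines its growth filtration. Section~\ref{sec:zero} treats the affine line at weight zero, and Section~\ref{sec:weight} proves independence of the weight. Section~\ref{sec:cluster} passes to the curve $C$. Section~\ref{sec:sod} makes the comparison with the derived category.

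\section{The degree-zero quantum connection}\label{sec:conn}

In this section, we fix conventions, compute quantum multiplication by $D$, and record the asymptotic lemma used in the rest of the paper.

\subsection{The state space and the Gamma framing}

For $g\in S_n$ let $C^g\subset C^n$ be the fixed locus. It is a product of copies of $C$ indexed by the cycles of $g$. Let $\ell(g)$ be $n$ minus the number of cycles, so that $g$ has age $\ell(g)/2$. Let $b(g)$ be the value of $b$ on the cycle type. The Chen--Ruan cohomology and its pairing are
\begin{gather*}
 H=\Big(\bigoplus_{g\in S_n}H^*(C^g)\Big)^{S_n}=\bigoplus_{\lambda\vdash n} H^*(C^{(\lambda)}),\\
 (y,y')=\frac1{n!}\sum_g\int_{C^g}y(g)\,y'(g^{-1}).
\end{gather*}
The class $D$ has component $1$ at each transposition and $0$ elsewhere. Put
\begin{equation}\label{eq:gamma}
 \Gamma_m(s)=\prod_{j=0}^{m-1}\Gamma\Big(s+1-\frac jm\Big),\qquad
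 \Gamma_m(0)=(2\pi)^{(m-1)/2}m^{-1/2}.
\end{equation}
The Gamma class $\hG(g)$ is the product, over the cycles of $g$, of $\Gamma_m(c)$. Here $m$ is the length of the cycle and $c=c_1(T_C)$ on the corresponding factor.

We follow the conventions of \cite{Ir09}. The Euler field is $E=c_1+\frac t2D$, where $c_1=c_1(T\cX)$. Let $\Gr$ be half the Chen--Ruan degree minus $n/2$. The connection is
\[
 \nabla_{\partial_t}=\partial_t+z^{-1}D\star_t,\qquad
 \nabla_{z\partial_z}=z\partial_z-z^{-1}E\star_t+\Gr .
\]

\begin{definition}[Gamma framing]
For $v\in K(\cX)$ put
\[
 \Psi(v)=(2\pi)^{-n/2}\,\hG\cup(2\pi i)^{\deg/2}\,\tch(v),
\]
where $\deg$ is the unshifted degree and $\tch:K(\cX)\to H$ is the orbifold Chern character. Let $\fs(v)$ be the flat section with $\fs(v)(0,z)=z^{-\Gr}z^{c_1}\Psi(v)$.
\end{definition}

The map $\Psi$ is an isomorphism. By the Riemann--Roch calculation in \cite[Section~2]{Ir09},
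\begin{equation}\label{eq:euler}
 \big(\fs(v)(t,e^{-\pi i}z),\ \fs(v')(t,z)\big)=\chi(v,v'),
\end{equation}
where $\chi$ is the Euler pairing. On odd classes the same calculation gives \eqref{eq:euler} up to a nonzero constant, which will not matter.

\subsection{Quantum multiplication}

For a transposition $r$, one of $C^g$ and $C^{gr}$ is a diagonal divisor in the other. Let $\rho:H^*(C^{gr})\to H^*(C^g)$ be the restriction if $C^g\subset C^{gr}$, and the Gysin map otherwise. Define operators on $H$ by
\[
 (By)(g)=\sum_r\rho\,y(gr),\qquad (Ay)(g)=b(g)\,y(g).
\]

\begin{theorem}[Multiplication by the transposition class]\label{thm:product}
One has $D\star_t=B-tA$.
\end{theorem}

\begin{proof}
A twisted stable map to $\cX$ of genus and degree zero consists of an $n$-sheeted admissible cover $\Sigma$ of a stable rational curve and a locally constant map $\Sigma\to C$. Consider $\langle y,y',D,\dots,D\rangle$ with $m\ge1$ copies of $D$. The moduli space is built from a Hurwitz space of dimension $m-1$ and one copy of $C$ for each connected component $\Sigma_j$. The obstruction bundle is $\bigoplus_jH^1(\Sigma_j,\cO)\otimes T_C$, and all insertions come from the copies of $C$.

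Suppose $\Sigma_j$ has genus $h_j$, contains $m_j$ of the simple ramification points, and has $a_j$ and $a_j'$ points over the first two markings. Riemann--Hurwitz gives
\[
 2h_j=m_j+2-a_j-a_j'\le m_j .
\]
The Euler class of the obstruction bundle has degree at most $\sum h_j\le m/2$ along the Hurwitz space. So the correlator vanishes unless $m-1\le m/2$, that is, unless $m\le2$.

For $m=1$ all $h_j$ vanish and the obstruction bundle is zero. This gives the Chen--Ruan product $B$.

For $m=2$ one component has genus one. It has some degree $d$, is totally ramified over the first two markings, and contains both simple ramification points. The other components are cyclic covers of genus zero. The relevant term of the Euler class is $-\lambda_1$, where $\lambda_1$ is the Hodge class. The genus-one cover is determined by an elliptic curve, a nonzero $d$-torsion point, and an ordering of the two simple branch points. Its Hurwitz space therefore has degree $2(d^2-1)$ over $\overline{\mathcal M}_{1,1}$, and the integral of $\lambda_1$ is $(d^2-1)/12$. A cycle of length $d$ contributes the factor $1/d$ to the pairing. Hence each such cycle contributes $-b_d$ to the operator, and the total is $-A$.
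\end{proof}

\begin{corollary}[Spectrum]\label{cor:spectrum}
Let $t\neq0$. The eigenvalues of $E\star_t$ are the numbers $u_b=-bt^2/2$, and $u_b$ has multiplicity $\sum_{b(\lambda)=b}\dim H^*(C^{(\lambda)})$. Over the formal neighborhood of $tD$ in the Novikov and bulk variables, the big quantum cohomology is a product of rings of these ranks.
\end{corollary}

\begin{proof}
We have $E\star_t=c_1+\frac t2B-\frac{t^2}2A$. The first two terms raise the Chen--Ruan degree, and $A$ preserves it. This gives the spectrum. For a fixed curve class and fixed other insertions, the dimension constraint allows only finitely many insertions of $D$. So the big product is defined on the formal neighborhood of $tD$, and the spectral idempotents of $E$ lift to it by Hensel's lemma.
\end{proof}

Let $L(t)$ be the solution of
\begin{equation}\label{eq:global}
 L'=(tA-B)L,\qquad L(0)=1 .
\end{equation}
The operators $A$ and $B$ commute with $c_1$, and $[\Gr,A]=0$, $[\Gr,B]=B/2$. Therefore
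\begin{equation}\label{eq:scale}
 \fs(v)(t,z)=z^{-\Gr}z^{c_1}\,L(t/\sqrt z)\,\Psi(v).
\end{equation}

\subsection{The growth filtration}

We say that a function has \emph{growth at most $b$} if it is $O(t^Ne^{bt^2/2})$ as $t\to+\infty$ for some $N$.

\begin{lemma}[Growth of solutions]\label{lem:growth}
Let $A$ be a self-adjoint operator on a finite-dimensional Hermitian space. Let $M$ be an operator whose diagonal blocks, with respect to the eigenspaces of $A$, vanish. The solutions of $y'=(tA+M)y$ of growth at most $b$ form a space whose dimension is the number of eigenvalues $\le b$ of $A$, counted with multiplicity. They satisfy
\[
 \|y(t)\|\le c\,(1+|t|)^N\,|e^{bt^2/2}|\,\|y(0)\|
\]
in each closed subsector of $|\arg t|<\pi/4$. The constants $c$ and $N$ are uniform for $M$ in a bounded set.
\end{lemma}

\begin{proof}
Choose $G$ with $[G,A]=M$, and put $y=(1+G/t)\bar y$ and $w=t^2/2$. Then $d\bar y/dw=(A+O(|w|^{-1}))\bar y$. Write $\bar y=y_-+y_+$ according to the eigenvalues $\le b$ and $>b$. Let $\delta>0$ be such that the latter are at least $b+\delta$.

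Fix $\theta<\pi/2$. Along a segment of direction $e^{i\phi}$ with $|\phi|\le\theta$, the derivatives with respect to arc length satisfy
\begin{align*}
 \|y_-\|'&\le b\cos\phi\,\|y_-\|+c\,|w|^{-1}\|\bar y\|,\\
 \|y_+\|'&\ge (b+\delta)\cos\phi\,\|y_+\|-c\,|w|^{-1}\|\bar y\| .
\end{align*}
For large $T$, the cone $\|y_+\|\ge\|y_-\|$ is thus preserved along such segments in the half-plane $\re w\ge T$. A nonzero solution in the cone grows at least like $e^{(b+\delta/2)w}$ on the real axis. Every point of the half-plane is joined to the real axis by such a segment. So a nonzero solution of growth at most $b$ stays outside the cone on the whole half-plane. Integrating the first inequality along rays gives the stated bound.

Since these solutions have $y_-(T)\neq0$, their space has at most the stated dimension. Conversely, for $T'>T$ the solutions with $y_+(T')=0$ form a space of the stated dimension, and they satisfy $\|y_+\|\le\|y_-\|$ on $[T,T']$. A limit of these spaces in the Grassmannian, as $T'\to\infty$, consists of solutions of growth at most $b$.
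\end{proof}

Since $b_{k+l}-b_k-b_l=kl(k+l)/4>0$, the lemma applies to \eqref{eq:global}. We define
\[
 F_b=\{v\in K(\cX): L(t)\Psi(v)\text{ has growth at most }b\}.
\]
Then
\begin{equation}\label{eq:dimF}
 \dim F_b=\sum_{b(\lambda)\le b}\dim H^*(C^{(\lambda)}).
\end{equation}

\section{The affine line at weight zero}\label{sec:zero}

In this section, we introduce the local model and determine its growth filtration when the equivariant weight vanishes.

\subsection{The local model}

Let $R$ be the space of class functions on $S_n$, with its usual inner product. Put
\[
 (\Omega_\pm y)(g)=\sum_{r:\ \ell(gr)=\ell(g)\mp1}y(gr),\qquad \Omega=\Omega_++\Omega_- ,
\]
where $r$ runs over transpositions. The operators $\Omega_+$ and $\Omega_-$ are adjoint. We also regard $\ell$ and $A$ as multiplication operators on $R$.

The proof of Theorem~\ref{thm:product} applies equivariantly to $C=\bA^1$ with scaling weight $s$. Restriction becomes $1$ and the Gysin map becomes $s$. At $z=1$ the quantum differential equation is
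\begin{equation}\label{eq:local}
 y'=(tA-\Omega_+-s\,\Omega_-)\,y .
\end{equation}
Let $L_s(t)$ be its fundamental solution with $L_s(0)=1$. Let $\hG_s$ be multiplication by the class function $\prod\Gamma_m(s)$, the product being over cycles. It is holomorphic and invertible for $\re s>-1/n$. For such $s$ put
\[
 Y_s(t)=L_s(t)\hG_s,\qquad
 F_b(s)=\{f\in R: Y_s(t)f\text{ has growth at most }b\}.
\]
By Lemma~\ref{lem:growth}, $\dim F_b(s)$ is the number of partitions with $b(\lambda)\le b$.

Let $h_\mu$ and $e_\mu$ be the characters induced from the trivial and sign characters of the Young subgroup $S_\mu$. Each family is a basis of $R$ as $\mu$ runs over partitions. The number $\langle h_\mu,e_\lambda\rangle$ counts the $0$--$1$ matrices with row sums $\mu$ and column sums $\lambda$, and
\begin{equation}\label{eq:gale}
 \langle h_\mu,e_\lambda\rangle=0\ \text{ unless }\lambda\le\mu',\qquad
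 \langle h_\mu,e_{\mu'}\rangle=1 ;
\end{equation}
see \cite[I.6]{Mac}. Here $\mu'$ is the conjugate partition and $\le$ is the dominance order. By strict convexity of $m\mapsto b_m$, the function $b$ is strictly increasing for this order.

\subsection{Gaussian solutions}

\begin{lemma}[Decaying solutions of the adjoint equation]\label{lem:gauss}
For each $\lambda\vdash n$, the solution of
\begin{equation}\label{eq:adjoint}
 u'=(-tA+\Omega_-)u,\qquad u(0)=\hG_0^{-1}e_\lambda,
\end{equation}
is $O(e^{-b(\lambda)t^2/2})$ as $t\to+\infty$.
\end{lemma}

\begin{proof}
First let $\lambda=(n)$, and let $g$ have cycles of lengths $m_1,\dots,m_k$. Take independent centered Gaussian variables $X_i$ of variance $1/m_i$, and put
\[
 \Phi=\frac12\sum_{i<j}m_im_j|X_i-X_j|,\qquad G(g)=\bE\,e^{-t\Phi}.
\]
Then $0<G\le1$ for $t\geq0$. Since $\Phi=\sum X_i\partial_i\Phi$, Gaussian integration by parts gives
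\[
 G'=\sum_i\frac1{m_i}\,\bE\Big[\big(t(\partial_i\Phi)^2-\partial_i^2\Phi\big)e^{-t\Phi}\Big].
\]

Cut the sequence $\frac{1-n}2,\frac{3-n}2,\dots,\frac{n-1}2$ into consecutive runs of lengths $m_i$, arranged in the order of the $X_i$. The mean of the $i$-th run is $\partial_i\Phi/m_i$. The squared deviations from the mean in a run of length $m$ sum to $b_m$. Hence
\[
 \sum_i\frac{(\partial_i\Phi)^2}{m_i}=b_n-b(g),\qquad
 \sum_i\frac{\partial_i^2\Phi}{m_i}=\sum_{i<j}(m_i+m_j)\,\delta(X_i-X_j).
\]
The density of $X_i-X_j$ at zero is $\big(m_im_j/2\pi(m_i+m_j)\big)^{1/2}$. Conditioned on $X_i=X_j$, the common value is a centered Gaussian of variance $1/(m_i+m_j)$. Writing $g_{ij}$ for the class obtained by merging the two cycles, we get
\[
 G'(g)=t\,(b_n-b(g))\,G(g)-\sum_{i<j}\Big(\frac{m_im_j(m_i+m_j)}{2\pi}\Big)^{1/2}G(g_{ij}).
\]
Now put
\[
 u_n(g)=\sgn(g)\,e^{-b_nt^2/2}\,G(g)/\hG_0(g).
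\]
By \eqref{eq:gamma}, the last equation becomes
\[
 u_n'(g)=-t\,b(g)\,u_n(g)+\sum_{i<j}m_im_j\,u_n(g_{ij}).
\]
This is \eqref{eq:adjoint}, because $m_im_j$ transpositions merge the two cycles.

For general $\lambda$ put $u(g)=\sum\prod_iu_{\lambda_i}(g|_{P_i})$. The sum is over ordered decompositions of $\{1,\dots,n\}$ into $g$-invariant sets $P_i$ of sizes $\lambda_i$. If $r$ merges two cycles of $g$, the $gr$-invariant decompositions are the $g$-invariant ones in which these cycles lie in the same set. The Leibniz rule therefore shows that $u$ solves \eqref{eq:adjoint}. It has the required initial value and decay.
\end{proof}

\begin{proposition}[The filtration at weight zero]\label{prop:zero}
The space $F_b(0)$ is spanned by the $h_\mu$ with $b(\mu')\le b$.
\end{proposition}

\begin{proof}
Let $u$ be as in Lemma~\ref{lem:gauss}. The pairing $\langle Y_0(t)f,u(t)\rangle$ is constant for real $t$ and equals $\langle f,e_\lambda\rangle$. If $f\in F_b(0)$ and $b(\lambda)>b$, it tends to zero. So $F_b(0)$ lies in the annihilator of the $e_\lambda$ with $b(\lambda)>b$, and equals it by dimension. By \eqref{eq:gale}, the stated $h_\mu$ form a basis of this annihilator.
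\end{proof}

\section{Independence of the equivariant weight}\label{sec:weight}

In this section, we prove that $F_b(s)$ does not depend on $s$. We construct a shift operator, normalize the slowest-growing solution of an exterior power of \eqref{eq:local}, and estimate that solution for imaginary $s$.

\subsection{The shift operator}

Let $e^{2\pi ia_j(g)}$, with $0\le a_j(g)<1$, be the eigenvalues of $g$ on $\bC^n$. Let $\Delta(s)$ be multiplication by the formal series
\[
 \exp\sum_{k\ge1}\frac{\sum_jB_{k+1}(a_j(g))}{k(k+1)}\,s^{-k},
\]
where the $B_k$ are the Bernoulli polynomials. Stirling's formula reads
\begin{equation}\label{eq:stirling}
 s^{\ell/2}\,\hG_s\sim(2\pi)^{n/2}s^{n(s+1/2)}e^{-ns}\,\Delta(s)\qquad(s\to+\infty).
\end{equation}
We use the following form of orbifold quantum Riemann--Roch.

\begin{theorem}[Tseng \cite{Ts}]\label{thm:qrr}
There are series $U\in x\End(R)[[x]]$ and $P\in\End(R)[[x,s^{-1}]]$ such that $U$ is diagonal in the basis of irreducible characters, $P$ has constant term $1$, and
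\[
 s^{\ell/2}L_s(x\sqrt s)\,s^{-\ell/2}\,\Delta(s)=P(x,s^{-1})\,e^{-sU(x)}
\]
as power series in $x$.
\end{theorem}

To translate from \cite{Ts}, let $\nu$ be the weight and rescale each sector by $\nu^{\ell/2}$. Tseng's theorem says that $\Delta$ carries the Givental cone of $BS_n$ to that of $[\bA^n/S_n]$. The tangent spaces of such a cone are the images of the nonnegative powers of $z$ under the inverse fundamental solutions \cite[Appendix~B]{CCIT}. For $BS_n$ the fundamental solutions are exponentials, diagonal in the irreducible characters \cite{JK}. Homogeneity leaves the variables $x=t/\sqrt\nu$ and $s=\nu/z$.

\begin{proposition}[Polynomial shift]\label{prop:shift}
The matrix $\bS(t,s)=Y_{s+1}(t)Y_s(t)^{-1}$ is polynomial in $t$ and $s$. Its inverse is polynomial in $t$ and rational in $s$. For any fixed $x_1$,
\[
 \big\|s^{\ell/2}\,\bS(t,s)^{\pm1}s^{-\ell/2}\big\|=O(|s|^{\pm n})
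 \qquad\text{for }|t|\le x_1|s|^{1/2},\ |s|\to\infty .
\]
Consequently $F_b(s+1)=F_b(s)$ for $\re s>-1/n$.
\end{proposition}

\begin{proof}
We have $\bS=L_{s+1}\,(\hG_{s+1}\hG_s^{-1})\,L_s^{-1}$. The middle factor is multiplication by the polynomial $\prod_j(s+1-a_j(g))$. The Taylor coefficients of $L_s^{\pm1}$ in $t$ are polynomials in $s$. So the Taylor coefficients of $\bS$ are polynomials in $s$. Those of $\bS^{-1}$ are rational, with a fixed denominator that has no zeros for $\re s>-1/n$.

Put $t=x\sqrt s$ and $x'=x(1+s^{-1})^{-1/2}$. Theorem~\ref{thm:qrr} and \eqref{eq:stirling} give the formal identity
\[
 (s+1)^{\ell/2}\,\bS\,s^{-\ell/2}
 =\varkappa(s)\,P\big(x',(s+1)^{-1}\big)\,e^{sU(x)-(s+1)U(x')}\,P(x,s^{-1})^{-1},
\]
where $\varkappa\in s^n(1+s^{-1}\bC[[s^{-1}]])$. The exponent contains no positive powers of $s$. Thus $s^{-n}s^{\ell/2}\bS s^{-\ell/2}$ is an invertible power series in $x$ and $s^{-1}$.

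It follows that the coefficient of $t^m$ in the $(g,g')$ entry of $\bS^{\pm1}$ has degree at most
\[
 \pm n-\tfrac12\big(m+\ell(g)-\ell(g')\big)
\]
in $s$. Since the denominators are fixed, these coefficients vanish for large $m$. The same degree bound gives the estimate. Finally, a gauge transformation that is polynomial in $t$, together with its inverse, preserves growth.
\end{proof}

\subsection{The recessive line}

Fix $b$ with $0<k<\dim R$, where $k=\dim F_b(s)$. Until the end of this section we work on $\Lambda^kR$. The operators $A$, $\Omega$ and $\ell$ act as derivations, and $\hG_s$, $Y_s$ and $\bS$ act multiplicatively.

The smallest eigenvalue $a_0$ of $A$ on $\Lambda^kR$ is simple. A unit eigenvector $v_0$ is given by the exterior product of the indicator functions of the classes with $b(g)\le b$. It is an eigenvector of $\ell$, say with eigenvalue $\ell_0$, so $\Omega v_0\perp v_0$. By Lemma~\ref{lem:growth}, the solutions of \eqref{eq:local} on $\Lambda^kR$ of growth at most $a_0$ form a line. A basis of $F_b(s)$ adapted to the growth filtration shows that this line is $Y_s\,\Lambda^kF_b(s)$.

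Put $s=\zeta^2$ and $\tilde y=\zeta^{\ell-\ell_0}y$. Then \eqref{eq:local} takes the symmetric form
\begin{equation}\label{eq:sym}
 \tilde y'=(tA-\zeta\Omega)\,\tilde y .
\end{equation}

\begin{lemma}[The normalized recessive solution]\label{lem:recessive}
There are real constants $\gamma$, $x_0$ and a solution $\tilde y(t;\zeta)$ of \eqref{eq:sym}, entire in $(t,\zeta)$, with the following property. In the region $|\arg t|\le\pi/4$, $|t|\ge x_0(1+|\zeta|)$,
\[
 \tilde y=t^{\gamma s}\,e^{a_0t^2/2+\varrho}\,(v_0+r),\qquad r\perp v_0,
\]
where $r$ and $\varrho$ are holomorphic, $\|r\|\le\frac12$ and $\varrho=O(1+|s|)$. For fixed $\zeta$, both $r$ and $\varrho$ tend to zero as $t\to\infty$ in this region.
\end{lemma}

\begin{proof}
Put $w=t^2/2$ and $\epsilon=\zeta/t$, and write $\tilde y=\alpha\,(v_0+r)$. Equation \eqref{eq:sym} becomes
\[
 \frac{d\log\alpha}{dw}=a_0-\epsilon\langle\Omega r,v_0\rangle,\qquad
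 \frac{dr}{dw}=(A-a_0)r-\epsilon\,Q(r),
\]
with $Q(r)=\Omega(v_0+r)-\langle\Omega r,v_0\rangle(v_0+r)$. The region is stable under $w\mapsto w+x$ for $x\geq0$, and $|\epsilon|\le1/x_0$ does not increase under this translation. The operator $A-a_0$ is positive definite on $v_0^\perp$. So for large $x_0$ the equation
\[
 r(w)=\int_0^\infty e^{-(A-a_0)x}\,\big(\epsilon\,Q(r)\big)(w+x)\,dx
\]
is a contraction on the functions with $\|r\|\le\frac12$. Its solution is holomorphic in $(t,\zeta)$ and is $O(|\epsilon|)$. Substituting this bound back gives
\[
 r=\epsilon\,(A-a_0)^{-1}\Omega v_0+O\big(|\epsilon|^2+|\epsilon|\,|t|^{-2}\big).
\]

Set $\gamma=-\langle(A-a_0)^{-1}\Omega v_0,\Omega v_0\rangle$. Then
\[
 \frac{d\log\alpha}{dw}=a_0+\frac{\gamma s}{2w}+O\big(|\epsilon|^3+|\epsilon|^2|t|^{-2}\big).
\]
We integrate the error term from $+\infty$ along horizontal lines. This gives the stated form with $\varrho=O(|\zeta|^3|t|^{-1}+|\zeta|^2|t|^{-2})$. The solution extends to all $t$ by the differential equation.
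\end{proof}

\subsection{Constancy of the filtration}

\begin{theorem}[Independence of the weight]\label{thm:const}
For $\re s>-1/n$ one has $F_b(s)=F_b(0)$.
\end{theorem}

\begin{proof}
We may assume $0<k<\dim R$.

\emph{Step 1: the Pl\"ucker vector.}
Conjugation by $(-1)^\ell$ changes the sign of $\Omega$. Since the recessive solution is determined by its asymptotics, $y(t;s)=\zeta^{\ell_0-\ell}\tilde y(t;\zeta)$ is even in $\zeta$. It is therefore meromorphic in $s$, and holomorphic and nonzero for $s\ne0$. Put
\[
 \xi(s)=\hG_s^{-1}y(0;s).
\]
For $s\neq0$ with $\re s>-1/n$, this vector spans $\Lambda^kF_b(s)$.

The solution $\bS\,y(\,\cdot\,;s)$ of the equation with parameter $s+1$ has growth at most $a_0$. Hence there is a meromorphic function $p$ with
\begin{equation}\label{eq:p}
 \bS(t,s)\,y(t;s)=p(s)\,y(t;s+1),\qquad \xi(s)=p(s)\,\xi(s+1).
\end{equation}

\emph{Step 2: the degree of $p$.}
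Let $|s|$ be large and take $t=4x_0|s|^{1/2}$. As a function of the parameter, $\varrho$ is holomorphic and $O(|s|)$ on the disk of radius $|s|/2$ about $s$. By Cauchy's estimate it changes by $O(1)$ from $s$ to $s+1$. So the ratio of the norms of $\tilde y$ at $s+1$ and at $s$ is comparable to $t^\gamma$.

By Proposition~\ref{prop:shift}, in the frame of \eqref{eq:sym} the operator $\bS$ multiplies norms on $\Lambda^kR$ by a factor comparable to $|s|^{nk}$. Thus $|p(s)|$ is comparable to $|s|^d$, where
\[
 d=nk-\gamma/2 .
\]
So $p$ is a rational function of degree $d$. Write $p(s)=e^\kappa\prod_j(s-s_j)^{\varepsilon_j}$ with $\varepsilon_j=\pm1$ and $\sum\varepsilon_j=d$. By \eqref{eq:p}, the function
\[
 \eta(s)=e^{\kappa s}\prod_j\Gamma(s-s_j)^{\varepsilon_j}\;\xi(s)
\]
has period $1$. It is holomorphic for large $\re s$, hence entire.

\emph{Step 3: the imaginary axis.}
Let $s=i\sigma$ with $\pm\sigma>0$, and $\zeta=e^{\pm i\pi/4}|\sigma|^{1/2}$. On the ray $\arg t=\pm\pi/4$, both $t\,dt$ and $\zeta\,dt$ are purely imaginary. Since $A$ and $\Omega$ are self-adjoint, $\|\tilde y\|$ is constant on this ray. Letting $t\to\infty$ in Lemma~\ref{lem:recessive} gives
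\[
 \|\tilde y(0;\zeta)\|=e^{-\gamma\pi|\sigma|/4}.
\]
Each diagonal entry of $\hG_s$ on $\Lambda^kR$ is a product of $nk$ Gamma functions. By Stirling's formula,
\[
 \|\xi(i\sigma)\|=O\big(|\sigma|^Ne^{\pi d|\sigma|/2}\big).
\]
The Gamma factors in $\eta$ cancel this exponential exactly. With $\theta=\operatorname{Im}\kappa$, we obtain
\begin{equation}\label{eq:eta}
 \|\eta(i\sigma)\|=O\big(|\sigma|^Ne^{-\theta\sigma}\big)\qquad(\sigma\to\pm\infty).
\end{equation}

\emph{Step 4: a single Fourier mode.}
Integrate \eqref{eq:sym} from $t=x_0(1+|\zeta|)$ back to $0$. Together with Lemma~\ref{lem:recessive}, this gives $\|\eta(s)\|\le\exp(c|s|^2)$ for large $|s|$ in the strip $0\le\re s\le1$. By periodicity, \eqref{eq:eta} holds on both sides of the strip. By the Phragm\'en--Lindel\"of principle it holds throughout the strip, with $\sigma=\operatorname{Im}s$.

The coefficient $\eta_j$ of $e^{2\pi ijs}$ in the Fourier series of $\eta$ therefore satisfies
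\[
 \|\eta_j\|\,e^{-2\pi j\sigma}=O\big(|\sigma|^Ne^{-\theta\sigma}\big)\qquad(\sigma\to\pm\infty).
\]
So $\eta_j=0$ unless $2\pi j=\theta$. Hence $\eta$ is a scalar function times a fixed vector, and $F_b(s)$ is constant for large $\re s$. Proposition~\ref{prop:shift} extends this to $\re s>-1/n$.
\end{proof}

\begin{remark}[The case $n=2$]
Put $J_a(t)=\int_0^\infty x^{a-1}e^{-x^2-tx}\,dx$ and let $\re s>0$. The class function with value $sJ_{2s}$ at the identity and $J_{2s+1}$ at the transposition solves \eqref{eq:local} and has growth at most $0$. Its values at $t=0$ are $\frac12\Gamma(s+1)$ and $\frac12\Gamma(s+\frac12)$, which are proportional to those of $\hG_s$. So $F_0(s)$ is spanned by the trivial character, in agreement with Proposition~\ref{prop:zero} and Theorem~\ref{thm:const}.
\end{remark}

\section{From the affine line to a curve}\label{sec:cluster}

In this section, we bound the flat sections of induced classes on $\cX$. We expand $L(t)$ in connected terms that do not depend on $C$, and read off their growth from the local model.

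\subsection{Induced classes}

For a sequence $\mu=(\mu_1,\dots,\mu_q)$ of nonnegative integers, let $\beta(\mu)$ be the value of $b$ on the conjugate of its decreasing rearrangement. Since $b_m=\frac14\sum_{i\le m}i(i-1)$, we have
\[
 \beta(\mu)=\min_{\omega\in S_q}\ \frac14\sum_{i=1}^q\omega(i)\big(\omega(i)-1\big)\mu_i .
\]
A minimum of linear functions is superadditive, so
\begin{equation}\label{eq:super}
 \beta(\mu+\nu)\ge\beta(\mu)+\beta(\nu).
\end{equation}

For $\mu$ of sum $n$, let $\pi_\mu:C^n\to X_\mu=C^n/S_\mu$ be the quotient map, and put
\[
 \cI_\mu=\Ind_{S_\mu}^{S_n}\circ\,\pi_\mu^*:D^b(X_\mu)\longrightarrow D^b(\cX).
\]
A \emph{coloring of content $\mu$} is a map $\kappa:\{1,\dots,n\}\to\{1,\dots,q\}$ with fibers of sizes $\mu_i$. For $\gamma\in H^*(C^n)^{S_\mu}$, let $\gamma_\kappa$ be its translate by a permutation taking the standard coloring to $\kappa$. The formula for an induced character shows that, for $v\in\cI_\mu K(X_\mu)$,
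\begin{equation}\label{eq:induced}
 \Psi(v)(g)=\hG(g)\sum_{\kappa\circ g=\kappa}\gamma_\kappa|_{C^g}
\end{equation}
for some such $\gamma$. The sum is over colorings of content $\mu$.

\subsection{The cluster expansion}

A \emph{walk} is a sequence $g_0,\dots,g_m$ with $g_i=g_{i-1}r_i$ for transpositions $r_i$. With $t_0=0$ and $t_{m+1}=t$, its weight is
\[
 W(t)=(-1)^m\int_{0<t_1<\dots<t_m<t}\exp\Big(\frac12\sum_{i=0}^mb(g_i)\,(t_{i+1}^2-t_i^2)\Big)\,dt_1\cdots dt_m .
\]
By variation of constants, $L(t)$ is the sum over walks of $W(t)$ times the composite of the maps $\rho$ along the walk. This series converges absolutely, because the integration domain has volume $t^m/m!$.

The \emph{blocks} of a walk are the orbits of the group generated by $g_0,r_1,\dots,r_m$. They form a set partition $\Pi$, with partial diagonal $\iota_{g_i}:C^\Pi\hookrightarrow C^{g_i}$. For a block $P$, let $h_P$ count the steps in $P$ that merge two cycles already lying in one block of the preceding part of the walk. Let $c_P$ be $c_1(T_C)$ on the factor of $C^\Pi$ indexed by $P$.

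\begin{lemma}[The operator of a walk]\label{lem:walk}
The composite of the maps $\rho$ along a walk is
\[
 y\longmapsto \iota_{g_m*}\Big(\prod_Pc_P^{\,h_P}\cdot\iota_{g_0}^*y\Big).
\]
In the local model it is $\prod_Ps^{h_P+k_P-1}$, where $k_P$ is the number of cycles of $g_m$ in $P$.
\end{lemma}

\begin{proof}
We use induction on $m$. A step that splits a cycle is a Gysin map, and it composes with $\iota_*$. A step that merges two cycles is a restriction to a diagonal. If the cycles lie in different blocks, this diagonal is transverse to $C^\Pi$, and base change merges the blocks. If they lie in the same block $P$, the diagonal contains $C^\Pi$, and the excess intersection formula gives the factor $c_P$. In the local model $c_P=s$, and $\iota_{g_m*}$ is multiplication by $\prod_Ps^{k_P-1}$.
\end{proof}

For a permutation $g$ of a finite set and a content $\mu$ of the same size, define
\[
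 f_{g,\mu}(t;s)=\sum W(t)\,s^{h}\,\hG_s(g_0).
\]
The sum is over walks with a single block that end at $g$, together with a $g_0$-invariant coloring of content $\mu$. The exponent $h$ is the number $h_P$ of that block. The function $f_{g,\mu}$ is holomorphic in $s$ for $|s|<1/n$ when the set has at most $n$ elements.

\begin{proposition}[Growth of induced classes]\label{prop:induced}
One has $\cI_\mu K(X_\mu)\subset F_{\beta(\mu)}$.
\end{proposition}

\begin{proof}
A walk with block partition $\Pi$ is a shuffle of one-block walks on the blocks. Since $b$ is additive over blocks, the weights of all shuffles of given walks sum to the product of their weights.

Two colorings with the same content $\mu^P$ on every block $P$ differ by a permutation that fixes $C^\Pi$ pointwise. So $\gamma_\kappa|_{C^\Pi}$ depends only on these contents, and we denote it by $\gamma_{(\mu^P)}$. For $v$ as in \eqref{eq:induced}, Lemma~\ref{lem:walk} gives
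\begin{equation}\label{eq:cluster}
 \big(L(t)\Psi(v)\big)(g)=\sum_{\Pi}\ \sum_{\sum_P\mu^P=\mu}
 \iota_{g*}\Big(\gamma_{(\mu^P)}\prod_Pf_{g|_P,\mu^P}(t;c_P)\Big),
\end{equation}
where $\Pi$ runs over the partitions into $g$-invariant blocks. In the local model the same argument gives
\begin{equation}\label{eq:cluster-local}
 \big(Y_s(t)h_\mu\big)(g)=\sum_{\Pi}\ \sum_{\sum_P\mu^P=\mu}\ \prod_Ps^{k_P-1}f_{g|_P,\mu^P}(t;s).
\end{equation}

By Proposition~\ref{prop:zero}, Theorem~\ref{thm:const} and Lemma~\ref{lem:growth}, the left side of \eqref{eq:cluster-local} has growth at most $\beta(\mu)$, uniformly on the circle $|s|=1/2n$. This also holds for sets with fewer than $n$ elements, on the same circle.

We claim that $f_{g,\mu}$ obeys the same uniform bound, and argue by induction on the size of the set. By \eqref{eq:super} and the inductive hypothesis, the terms of \eqref{eq:cluster-local} with more than one block obey it. The remaining term is a power of $s$ times $f_{g,\mu}$, which proves the claim.

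By Cauchy's formula, $f_{g,\mu}(t;0)$ and $\partial_sf_{g,\mu}(t;0)$ have growth at most $\beta(\mu)$. Since $c_P^2=0$, only these two functions occur in \eqref{eq:cluster}. Applying \eqref{eq:super} once more proves the proposition.
\end{proof}

\section{The semiorthogonal decomposition and the main theorem}\label{sec:sod}

In this section, we show that the induced classes span the filtration of Polishchuk and Van den Bergh, and deduce the main theorem.

\subsection{The Polishchuk--Van den Bergh functors}

We recall what we need from \cite[Introduction and Theorem~B]{PV}. For each $\lambda$ there is an $S_n$-scheme $\overline Z_\lambda$ with finite maps
\[
 q_\lambda:\overline Z_\lambda\to C^{(\lambda)},\qquad \bar f_\lambda:\overline Z_\lambda\to C^n .
\]
The map $q_\lambda$ is invariant and flat, and $\bar f_\lambda$ is equivariant. A general fiber of $q_\lambda$ is the reduced orbit $S_n/S_\lambda$ of the corresponding configuration in $C^n$.

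\begin{theorem}[Polishchuk--Van den Bergh]\label{thm:pv}
The functors $\cN_\lambda=R\bar f_{\lambda*}q_\lambda^*$ are fully faithful, and $\Hom(\cN_\lambda(\cdot),\cN_\nu(\cdot))=0$ unless $\lambda\le\nu$. In any total order refining dominance, their images form a semiorthogonal decomposition of $D^b(\cX)$.
\end{theorem}

Fourier--Mukai kernels act on topological $K$-theory compatibly with composition and adjunction. So the Euler pairing pulls back to a block triangular form on $\bigoplus_\lambda K(C^{(\lambda)})$ with nondegenerate diagonal blocks. Comparing dimensions gives
\begin{equation}\label{eq:sod}
 K(\cX)=\bigoplus_\lambda K_\lambda,\qquad \chi(K_\lambda,K_\nu)=0\ \text{ unless }\lambda\le\nu .
\end{equation}
We write $\sK_{\le b}$, $\sK_{<b}$, $\sK_{\geq b}$ and $\sK_{>b}$ for the evident sums of the spaces $\sK_{b'}$.

\begin{proposition}[Spanning by induced classes]\label{prop:span}
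One has
\[
 \sK_{\le b}=\sum_{\mu\vdash n,\ b(\mu')\le b}\cI_\mu K(X_\mu).
\]
\end{proposition}

\begin{proof}
The left adjoint of $\cI_\mu$ is
\[
 \cI_\mu^L=\big(\pi_{\mu*}(\,\cdot\otimes\omega_\mu)\big)^{S_\mu},
\]
where $\omega_\mu$ is the relative canonical bundle of $\pi_\mu$. The stabilizer in $S_\mu$ of a point acts on the fiber of $\omega_\mu$ by the sign character.

The kernel of $\cI_\mu^L\cN_\lambda$ is the sheaf $(\cO_{\overline Z_\lambda}\otimes\omega_\mu)^{S_\mu}$ on $C^{(\lambda)}\times X_\mu$. It is a direct summand of a sheaf that is finite and flat over $C^{(\lambda)}$, so it is locally free over $C^{(\lambda)}$. Its rank is the number of free $S_\mu$-orbits on $S_n/S_\lambda$, which is $\langle h_\mu,e_\lambda\rangle$. By \eqref{eq:gale},
\begin{equation}\label{eq:orth}
 \chi\big(K_\lambda,\cI_\mu K(X_\mu)\big)=0\quad\text{unless }\lambda\le\mu' .
\end{equation}

If $\lambda=\mu'$, the rank is one. The kernel is then a line bundle on the graph of a morphism $\jmath:C^{(\lambda)}\to X_\mu$. The unique $0$--$1$ matrix with these margins determines $\jmath$ on a dense open set, and hence everywhere:
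\[
 \jmath(D_1,D_2,\dots)=\Big(\sum_{j\ge1}D_j,\ \sum_{j\ge2}D_j,\ \dots\Big).
\]
Here $D_j$ is the effective divisor of degree $r_j$ in the $j$-th factor of $C^{(\lambda)}$.

The ring $H^*(C^r)^{S_r}$ is generated by the classes $\sum_i\mathrm{pr}_i^*\alpha$ with $\alpha\in H^*(C)$, and these classes are additive under sums of divisors. Taking differences of consecutive factors shows that $\jmath^*$ is surjective on cohomology. By duality $\jmath_*$ is injective. Hence every nonzero element of $K_\lambda$ pairs nontrivially with $\cI_{\lambda'}K(X_{\lambda'})$.

Let $I$ be the right side of the asserted equality. By \eqref{eq:orth} we have $\chi(\sK_{>b},I)=0$. By \eqref{eq:sod} and nondegeneracy, the right orthogonal of $\sK_{>b}$ is $\sK_{\le b}$. So $I\subset\sK_{\le b}$.

Conversely, let $v=\sum v_\lambda$ be a nonzero element of $\sK_{\le b}$. Choose $\lambda$ minimal in dominance order with $v_\lambda\neq0$. By \eqref{eq:orth}, $v$ and $v_\lambda$ have the same pairing with $\cI_{\lambda'}K(X_{\lambda'})$, and this pairing is nonzero. Thus $\sK_{\le b}$ embeds in the dual of $I$, and the inclusion is an equality.
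\end{proof}

\subsection{The Stokes decomposition}

\begin{theorem}[Stokes summands of the symmetric power]\label{thm:main}
Let $C$ be a smooth connected projective curve, $\cX=[C^n/S_n]$, and $t>0$. Let $b$ be one of the numbers $b(\lambda)$, and put $u_b=-bt^2/2$. For $v\in K(\cX)$ the following are equivalent.
\begin{enumerate}
\item The class $v$ lies in $\bigoplus_{b(\lambda)=b}\cN_\lambda K(C^{(\lambda)})$.
\item As $z\to0$ in each closed subsector of $-\frac{3\pi}2<\arg z<\frac\pi2$, the section $e^{u_b/z}\,\fs(v)(t,z)$ is bounded by a power of $|z|^{-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Propositions~\ref{prop:induced} and~\ref{prop:span} give $\sK_{\le b}\subset F_b$. By \eqref{eq:dimF} the dimensions agree, so
\begin{equation}\label{eq:F}
 F_b=\sK_{\le b}\qquad\text{for every real }b .
\end{equation}

Put $y(\tau)=L(\tau)\Psi(v)$. The function $x\mapsto y(ix)$ solves
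\[
 \frac{dy}{dx}=(-xA-iB)\,y .
\]
Let $G_b$ be the space of $v$ for which it has growth at most $-b$. Lemma~\ref{lem:growth}, applied to $-A$, gives $\dim G_b=\dim\sK_{\ge b}$.

Let $v\in G_b$ and $v'\in\sK_{<b}$. By \eqref{eq:scale} and \eqref{eq:F}, the left side of \eqref{eq:euler} tends to zero as $z\to0^+$. Hence $\chi(v,v')=0$. The left orthogonal of $\sK_{<b}$ is $\sK_{\ge b}$, by \eqref{eq:sod}. Comparing dimensions, we get
\[
 G_b=\sK_{\ge b},\qquad F_b\cap G_b=\sK_b .
\]

With $\tau=t/\sqrt z$, equation \eqref{eq:scale} shows that (2) is equivalent to a polynomial bound for $e^{-b\tau^2/2}y(\tau)$ in each closed subsector of $-\pi/4<\arg\tau<3\pi/4$. Restricting to $\arg\tau=0$ and $\arg\tau=\pi/2$ shows that (2) implies $v\in F_b\cap G_b$, which is (1).

Conversely, let $v\in F_b\cap G_b$. Lemma~\ref{lem:growth} gives the bound in the closed subsectors of $|\arg\tau|<\pi/4$ and of $|\arg\tau-\pi/2|<\pi/4$. By \eqref{eq:global}, the function $e^{-b\tau^2/2}y(\tau)$ is entire of order at most two. The Phragm\'en--Lindel\"of principle, applied in a narrow sector about $\arg\tau=\pi/4$, extends the bound across that ray. This proves (2).
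\end{proof}

\end{document}
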